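\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem,geometry}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\n}{\mathbf{n}}
\newcommand{\bone}{\mathbf{1}}
\newcommand{\prt}{\partial}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\Id}{Id}

\begin{document}

\title{Billiard limits of diffusions with inert drift}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find all processes that arise from diffusions with inert drift, in a smooth bounded domain of dimension at least two, when the confining potential concentrates on the boundary and the diffusivity goes to zero. They are exactly the stationary time-reversible billiard processes with uniform position and independent standard normal velocity. In particular, every Markovian reflection law in detailed balance with the Maxwellian distribution occurs. The characterization is false in dimension one.
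\end{abstract}
\maketitle

\section{Introduction}
\noindent
Let $D\subset\R^d$ be a bounded domain with $C^\infty$ boundary. Consider a particle whose position $X\in D$ and velocity $L\in\R^d$ satisfy
\begin{equation}\label{sde}
dX=L\,dt-\eps\nabla V(X)\,dt+\sqrt{2\eps}\,dB,\qquad dL=-\nabla V(X)\,dt,
\end{equation}
where $B$ is Brownian motion and the potential $V$ blows up at $\prt D$. For $\eps=0$ these are Newton's equations. For $\eps>0$ they define the diffusion with inert drift of Bass, Burdzy, Chen and Hairer \cite{BBCH}. The Boltzmann-Gibbs distribution
\[
\pi_V(dx,dv)=c_V\exp\left(-V(x)-|v|^2/2\right)dx\,dv
\]
is stationary for every $\eps$.

If $\eps$ is small and $V$ is negligible outside a thin boundary layer, the particle crosses $D$ along nearly straight lines. In the layer, however, the noise is amplified by the large gradient of $V$, and it can change the energy. Barnes, Burdzy and Gauthier \cite[Sect.~1.3]{BBG} asked which processes can be obtained when the layer collapses and $\eps\to0$. They analyzed a discrete one-dimensional substitute for \eqref{sde} and found several families of billiards with Markovian reflection laws.

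We will answer the question for the diffusion itself, in every dimension $d\ge2$.

\subsection{Main result}

A potential $V\in C^\infty(D)$ will be called \emph{admissible} if $V\ge0$, $V(x)\to\infty$ as $x\to\prt D$, and $\int_D|\nabla V|^2e^{-V}<\infty$. Then $e^{-V/2}\in W^{1,2}_0(D)$. Under this condition \eqref{sde} has a unique conservative solution with stationary distribution $\pi_V$; see \cite[Sect.~4]{BBCH}.

\begin{definition}
Suppose that $\eps_n>0$, $\eps_n\to0$, and $V_n$ are admissible potentials such that $V_n\to0$ and $\nabla V_n\to0$ uniformly on compact subsets of $D$. The corresponding stationary solutions $\{(X_n(t),L_n(t)),t\in\R\}$ of \eqref{sde}, with marginals $\pi_{V_n}$, will be called an \emph{approximating sequence}.
\end{definition}

Let $\gamma$ be the standard normal distribution on $\R^d$, and let $\pi$ be the product of the uniform distribution on $D$ and $\gamma$.

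\begin{definition}
A stationary continuous process $\{X(t),t\in\R\}$ with values in $\overline D$ is a \emph{Maxwellian billiard} if
\begin{enumerate}[label=(\roman*)]
\item a.s., $X$ visits $\prt D$ finitely many times in every bounded time interval and has constant velocity between visits;
\item $(X(0),X'(0))$ has distribution $\pi$.
\end{enumerate}
It is \emph{reversible} if $\{X(-t),t\in\R\}$ has the same distribution as $X$.
\end{definition}

No Markov property is assumed in this definition. Here is our main result.

\begin{theorem}\label{main}\
\begin{enumerate}[label=(\roman*)]
\item Let $d\ge1$. For every approximating sequence, the processes $X_n$ are tight in $C(\R,\overline D)$, and every subsequential limit $X$ is a reversible Maxwellian billiard. Along the same subsequence, $(X_n,L_n(t_1),\dots,L_n(t_k))$ converges in distribution to $(X,X'(t_1),\dots,X'(t_k))$, for all $t_1,\dots,t_k$.
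\item Let $d\ge2$. Every reversible Maxwellian billiard is the limit of an approximating sequence. The sequence $\eps_n\to0$ can be prescribed, and the $V_n$ can be chosen to vanish on each compact subset of $D$ for large $n$.
\item If $D=(0,1)$, there is a reversible Maxwellian billiard which is not the limit of any approximating sequence.
\end{enumerate}
\end{theorem}

We now specialize the theorem to Markovian reflections. Let $\n$ be the inward unit normal and $\sigma$ the surface measure on $\prt D$. Set
\[
\Gamma=\{(x,v):x\in\prt D,\ v\cdot\n(x)>0\},\qquad
\mu(dx,dv)=|D|^{-1}\,(v\cdot\n(x))\,\sigma(dx)\,\gamma(dv).
\]
A \emph{reflection law} is a Markov kernel $P$ on $\Gamma$ which does not change $x$ and preserves $\mu$. It defines a Maxwellian billiard, in which a particle arriving at $x$ with velocity $-v$ leaves in a state drawn from $P((x,v),\cdot\,)$. The law is \emph{reciprocal} if the measure $\mu(dz)P(z,dz')$ is symmetric. This is the standard condition on scattering kernels in kinetic theory \cite{CL,Ku}. Time reversal of the billiard replaces $P$ with its adjoint in $L^2(\mu)$, so we obtain the following.

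\begin{corollary}
Let $d\ge2$. The Maxwellian billiard with reflection law $P$ is the limit of an approximating sequence if and only if $P$ is reciprocal.
\end{corollary}

\begin{example}\label{ex}
All of the following billiards are limits when $d\ge2$.

(i) Those with Maxwell's diffuse reflection, with the Cercignani-Lampis kernels \cite{CL}, or with retroreflection. The law may vary measurably along $\prt D$.

(ii) The billiard which keeps the tangential velocity and changes the normal speed from $s$ to
\[
S(s)=\left(-2\log\left(1-e^{-s^2/2}\right)\right)^{1/2}.
\]
The map $S$ is a decreasing involution preserving the Rayleigh density $se^{-s^2/2}$. Slow particles become fast and fast ones become slow, deterministically, although only the noise in \eqref{sde} can change the energy.

(iii) Billiards in which an independent stationary reversible sequence decides which of two reciprocal laws is used at the $j$-th reflection. These can have arbitrarily long memory.
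\end{example}

\begin{remark}
The potentials in Theorem \ref{main} (ii) have a fine structure along the boundary. We do not classify the limits for potentials that depend only on the distance to $\prt D$, nor the limits for $d=1$. The billiard in part (iii) is that of Example \ref{ex} (ii). It is excluded by an inequality, Proposition \ref{p:pos}, which holds for all one-dimensional limits.
\end{remark}

\subsection{Proof strategy}

Most of the work goes into part (ii). A ridge in the potential of width $\sqrt\eps$ acts as a mirror which lets through particles with enough normal energy. A high ridge of width $\eps^2$ resamples the normal speed from the Rayleigh distribution. We call these objects soft and thermal plates, and we build a boundary layer from finitely many of them.

The main obstacle is that soft plates conserve energy, while a thermal plate randomizes it. We need a device that exchanges two prescribed energies with probability close to one. We first arrange for a thermal plate to choose between the two energies by a fair coin toss, while the tangential velocity records the direction of travel. Then we connect $N^2$ such plates in a square grid. The particle performs a directed random walk on the grid and leaves with the other energy with probability at least $1-\sqrt{2/N}$. The connections are made with flat and parabolic mirrors.

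This controls the distribution of one reflection. To control the whole process, we encode its entire trajectory in a small perturbation of the current speed. The perturbed billiard has a deterministic reflection law, and for such laws weak convergence of one reflection implies convergence of the process.

\subsection{Related results}

In \cite{BBCH} the diffusivity is fixed, and the potentials are used to approximate a reflecting diffusion with inert drift. The limit of vanishing diffusivity is mentioned as a motivation in \cite{ABS}, and the question studied here was posed in \cite{BBG}. The Rayleigh distribution for a hard wall on the half-line follows from the work of White \cite[Sect.~2]{W}. It also appears in the hard boundary case of \cite{BBG}. Our Lemma \ref{l:thermal} is a version for smooth walls.

The closest characterization theorems are those of Plakhov \cite{P1,P2} and, in the plane, of Angel, Burdzy and Sheffield \cite{ABS}. They say that symmetry with respect to the cosine measure is the only restriction on the limiting law of one reflection from a rough mirror. The speed is conserved in those models. Theorem \ref{t:cell} below is the corresponding result for laws that change the speed. We borrow two ideas from this literature: pairing thin bundles of rays by means of conic mirrors, and filling the boundary with scaled copies of one device. Particular speed-changing reciprocal kernels were derived from microscopic models of the wall in \cite{BCM,CF}.

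Our grid is a cross-flow heat exchanger. The fact that $N^2$ pairwise thermalizations can approximate a swap was used in quantum thermodynamics by Czartowski, de Oliveira Junior and Korzekwa \cite{COK}. There the operations are applied in a chosen order, whereas our device has to be autonomous and time-reversible. The optical part of the proof uses Mersenne's telescope and Abbe's sine condition. Proposition \ref{p:coding} is related to the density of measure-preserving maps among Markov operators \cite{Br}. Tightness is proved, as in \cite{BBCH}, by the forward-backward argument of Lyons and Zheng \cite{LZ}.

\subsection{Organization of the paper}

Section \ref{s:plates} defines the auxiliary models. Section \ref{s:conv} lists the results that link them to each other and to \eqref{sde}. Section \ref{s:proofs} contains the proofs, ending with that of Theorem \ref{main}.

\section{Plate approximations}\label{s:plates}

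\subsection{Time reversal and flights}\label{s:flights}

The generator of \eqref{sde} is the sum of $v\cdot\nabla_x-\nabla V\cdot\nabla_v$, which is antisymmetric with respect to $\pi_V$, and $\eps(\Delta_x-\nabla V\cdot\nabla_x)$, which is symmetric. The map $v\mapsto-v$ changes the sign of the first operator only. Hence the stationary solution satisfies
\begin{equation}\label{rev}
\{(X(-t),-L(-t)),t\in\R\}\overset{d}{=}\{(X(t),L(t)),t\in\R\}.
\end{equation}
This is classical for smooth potentials on $\R^d$ which are quadratic outside a compact set. The admissible case follows by localization. Indeed, up to normalization, the measure on paths that stay in a compact subset of $D$ during $[-t,t]$ depends only on $V$ near that subset.

For $z=(x,v)\in\Gamma$ let $\tau(z)=\inf\{t>0:x+tv\in\prt D\}$ and $\Phi z=(x+\tau(z)v,-v)$. We will use two standard facts about billiards. Up to null sets, $\Phi$ is an involution of $\Gamma$ preserving $\mu$. Also,
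\begin{equation}\label{santalo}
(z,t)\mapsto(x+tv,v)\quad\text{maps}\quad\bone_{\{0<t<\tau(z)\}}\,\mu(dz)\,dt\quad\text{to}\quad\pi .
\end{equation}
By \eqref{santalo} and the Palm inversion formula \cite[Chap.~11]{Ka}, Maxwellian billiards correspond to stationary sequences $(z_j)_{j\in\Z}$ in $\Gamma$ such that $z_0$ has law $\mu/\mu(\Gamma)$ and $z_{j+1}$ has the same position as $\Phi z_j$. The $z_j$ are the initial states of the consecutive flights. To recover $X$, weight the law of the sequence by $\mu(\Gamma)\tau(z_0)$ and place time $0$ uniformly in flight $0$. The billiard is reversible if and only if $(\Phi z_{-j})_j$ has the law of $(z_j)_j$.

We call a Maxwellian billiard \emph{deterministic} if $z_{j+1}=T\Phi z_j$ a.s., for a measurable map $T$. Such a map preserves $\mu$ and the position. If the billiard is reversible then $T$ is an involution, $\mu$-a.e.

\subsection{Plate billiards}

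A \emph{plate} is a compact smooth hypersurface with boundary, together with one of two collision rules. Let $v_\perp$ be the normal speed of the incoming particle.
\begin{enumerate}[label=(\roman*)]
\item A \emph{soft plate of height} $\theta\in(0,\infty)$ reflects the particle specularly if $v_\perp^2/2<\theta$. It lets the particle pass unchanged if $v_\perp^2/2>\theta$.
\item A \emph{thermal plate} is flat. It sends the particle back to the side it came from, with the same tangential velocity and with normal speed $\sqrt{2E}$. Here $E$ is a new independent exponential random variable with mean one.
\end{enumerate}
A collision is \emph{regular} if it is transversal, is not at the edge of the plate and, in case (i), $v_\perp^2/2\ne\theta$.

A finite family of disjoint plates in $D$, with specular reflection on $\prt D$, defines a \emph{plate billiard}. Both the free flights and the collision rules preserve the finite measure $v_\perp\,\sigma(dx)\gamma(dv)$ on the plates and $\prt D$, and irregular collisions form a null set. Under this measure the flight times are a positive stationary sequence, so their sum diverges. By the analogue of \eqref{santalo}, the plate billiard started from $\pi$ is therefore defined for all times, has only regular collisions, and is stationary. We always use this stationary version.

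\subsection{Cells and networks}

Let $d\ge2$. We identify $\{x_d=0\}$ with $\R^{d-1}$, refer to $x_d$ as depth, and call the $x_d$-direction vertical. A velocity in $H=\{v:v_d>0\}$ will be written as $v=(q,e)$, where $q=(v_1,\dots,v_{d-1})$ and $e=|v|^2/2$. The probability measure on $H$ proportional to $v_d\,\gamma(dv)$ is
\[
\nu(dq,de)=(2\pi)^{-(d-1)/2}\exp(-e)\,dq\,de,\qquad e>|q|^2/2 .
\]

\begin{definition}
A \emph{cell} is a finite family of disjoint plates in $\{x_d>0\}$, together with a closed ball in $\{x_d=0\}$, the \emph{aperture}. Start a particle at a uniform point of the aperture, with an independent velocity $v$ of law $\nu$. Its passage is \emph{successful} if it returns to $\{x_d=0\}$ after finitely many collisions, all regular, and the first return is in the aperture. Let $-v'$ be its velocity at that time. The \emph{law of the cell} is the sub-probability distribution of $(v,v')\in H\times H$ on the event of success.
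\end{definition}

The law of a cell is unchanged by dilations. The next definition describes an idealized cell, in which port $0$ stands for the aperture and the other ports for thermal plates.

\begin{definition}
A \emph{network} with ports $0,\dots,K$ is an involution $F$ of a subset of $\{0,\dots,K\}\times H$ with the following properties. The set $\dom F$ is a finite union of disjoint open \emph{pieces}. Each piece is mapped onto another piece by a formula
\[
F(k,q,e)=(l,b-q,e),
\]
where $k$, $l$ and $b\in\R^{d-1}$ are constant on the piece.

A particle starts at $(0,v)$, where $v$ has law $\nu$. From a state $(k,q,e)$ it is carried to $(l,q',e)=F(k,q,e)$, or is killed if this is undefined. If $l=0$, it stops with output $v'=(q',e)$. Otherwise it continues from
\begin{equation}\label{port}
\left(l,\,-q',\,|q'|^2/2+E\right),
\end{equation}
where $E$ is a new independent exponential random variable with mean one. The \emph{law of the network} is the sub-probability distribution of $(v,v')$.
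\end{definition}

Rule \eqref{port} is what a horizontal thermal plate does to a particle arriving with velocity $-v'$, where $v'=(q',e)$.

\section{Convergence of approximations}\label{s:conv}

The results of this section are proved in Section \ref{s:proofs}. Distances between finite measures are Prokhorov distances.

\subsection{One reflection}

\begin{proposition}\label{p:net}
Every symmetric probability measure $\Lambda$ on $H\times H$ with marginals $\nu$ is a weak limit of laws of networks.
\end{proposition}

\begin{proposition}\label{p:optics}
For every network and $\delta>0$, there is a cell whose law dominates a measure within distance $\delta$ of the law of the network.
\end{proposition}

Since laws of cells have mass at most one, these propositions give the following theorem.

\begin{theorem}\label{t:cell}
Let $d\ge2$. Every symmetric probability measure on $H\times H$ with marginals $\nu$ is a weak limit of laws of cells.
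\end{theorem}

\subsection{Convergence to a prescribed billiard}

\begin{proposition}\label{p:coding}
Every reversible Maxwellian billiard is a limit in distribution of deterministic reversible Maxwellian billiards.
\end{proposition}

\begin{proposition}\label{p:lining}
Let $d\ge2$ and let $X$ be a deterministic reversible Maxwellian billiard. There are plate billiards $Y_m$, with all plates within distance $2/m$ of $\prt D$, whose finite-dimensional distributions converge to those of $X$.
\end{proposition}

\begin{proposition}\label{p:diff}
Let $Y$ be a plate billiard. For small $\eps>0$ there are admissible potentials $V_\eps$, vanishing outside the $\sqrt\eps$-neighborhood of the plates and $\prt D$, with the following property. As $\eps\to0$, the finite-dimensional distributions of the position in the stationary solution of \eqref{sde} converge to those of $Y$.
\end{proposition}

\subsection{The one-dimensional case}

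\begin{proposition}\label{p:pos}
Let $d=1$ and let $X$ be the limit of an approximating sequence. If $f$ is bounded, continuous and vanishes on $(-\infty,0]$, then for all $\lambda>0$,
\[
\int_0^\infty e^{-\lambda t}\,\E\left[f(-X'(0))f(X'(t))\right]dt\ge0 .
\]
\end{proposition}

\section{Proofs}\label{s:proofs}

\begin{lemma}\label{l:stab}
Let $\kappa$ be a finite Borel measure on a separable metric space. Let $P_m$ and $P$ be sub-Markov kernels with $\kappa P_m\le C\kappa$ and $\kappa P\le C\kappa$. Suppose that $P_mg\to Pg$ in $L^1(\kappa)$ for all bounded continuous $g$. Then $P_mg_m\to Pg$ in $L^1(\kappa)$ whenever $g_m\to g$ in $L^1(\kappa)$.
\end{lemma}

\begin{proof}
The operators have norm at most $C$ on $L^1(\kappa)$, and bounded continuous functions are dense in this space.
\end{proof}

By induction, we can pass to the limit in any finite product of such kernels and of multiplications by bounded functions. Thus the associated chains converge in finite-dimensional distributions, from any initial law that is absolutely continuous with respect to $\kappa$.

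\begin{proof}[Proof of Proposition \ref{p:net}]
\emph{Step 1. Pairs of blocks.}
Divide $(0,\infty)$ into $M$ open intervals of equal mass for $\exp(-e)\,de$. Divide $\R^{d-1}$ into open cubes of side $1/M$. A \emph{block} is a product of a cube and an interval which is contained in $H$. All blocks have the same $\nu$-measure, and it tends to $0$ as $M\to\infty$.

Fix $\delta>0$, and disjoint open sets $H_1,\dots,H_r\subset H$ with diameters less than $\delta$ and total measure greater than $1-\delta$. For large $M$, the blocks contained in $H_i$ have total measure at least $(1-\delta)\nu(H_i)$. The matrix $\Lambda(H_i\times H_j)$ is symmetric, and its $i$-th row sum is at most $\nu(H_i)$. So we can match some of the blocks in disjoint pairs in such a way that the blocks in $H_i$ with partners in $H_j$ have total measure $(1-\delta)\Lambda(H_i\times H_j)-o(1)$, as $M\to\infty$.

It now suffices to find a network in which a particle started in any matched block has its output in the partner block with probability at least $1-\delta$. For large $M$, the law of such a network is within $O(\delta)$ of $\Lambda$. We treat each pair $U\times I$, $U'\times I'$ separately, using new ports for each pair. If $I=I'$, let $F$ exchange the two blocks at port $0$. From now on, suppose that $I\ne I'$.

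\emph{Step 2. The grid.}
Subdivide $U$ and $U'$ into congruent open cubes $U_1,\dots,U_N$ and $U'_1,\dots,U'_N$, of side $h$. Let $C=(0,h)^{d-1}$, so that $C$ and $-C$ are disjoint. The left endpoints of $I$ and $I'$ are positive, because the blocks lie in $H$. Take $N$ so large that they exceed $|q|^2/2$ for all $q\in C$.

Introduce ports $(i,j)$, $1\le i,j\le N$, and let $F$ make the exchanges
\begin{align*}
(0,\ U_i\times I)&\longleftrightarrow((i,1),\ (-C)\times I),\\
((i,j),\ C\times I)&\longleftrightarrow((i,j+1),\ (-C)\times I),\qquad j<N,\\
((i,j),\ C\times I')&\longleftrightarrow((i+1,j),\ (-C)\times I'),\qquad i<N,\\
((N,j),\ C\times I')&\longleftrightarrow(0,\ U'_j\times I').
\end{align*}
In addition, at each port $l=(i,j)$, let $F(l,q,e)=(l,-q,e)$ if $q\in C\cup(-C)$ and $e\notin\overline{I\cup I'}$.

Suppose that the particle is carried to port $(i,j)$ with $q'\in-C$. By \eqref{port} and the last rule, it keeps leaving this port with $q=-q'\in C$ and a fresh energy, until the energy falls in $I\cup I'$. The two intervals are equally likely, whatever $q$ is. Hence a particle started in $U_i\times I$ performs a random walk from $(i,1)$, in which each step raises one of the two indices, chosen by a fair coin. Its output lies in $U'\times I'$ if it makes $N-i+1$ steps in the first index before making $N$ steps in the second.

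In the same way, a particle started in $U'_j\times I'$ always leaves ports with $q\in-C$, and it walks from $(N,j)$ with decreasing indices. Its output lies in $U\times I$ if it makes $j$ steps in the second index before making $N$ steps in the first.

Let $R$ be the number of heads before the $N$-th tail in fair coin tossing. It has mean $N$ and variance $2N$. The initial index $i$, or $j$, is uniform on $\{1,\dots,N\}$. So in both directions the probability of failure is
\[
\frac1N\sum_{k=1}^N\P(R<k)=\frac{\E(N-R)^+}{N}\le\sqrt{\frac2N}.
\]
This is less than $\delta$ for large $N$.
\end{proof}

Proposition \ref{p:optics} requires two geometric lemmas. Only a bounded set of energies occurs in them, and a \emph{mirror} will mean a soft plate whose height exceeds all these energies. A \emph{beam} $(Z,J)$ is the family of particles moving vertically, toward greater depth, with horizontal positions $\xi$ in a compact \emph{cross-section} $Z\subset\R^{d-1}$ and energies in a compact interval $J\subset(0,\infty)$.

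\begin{lemma}\label{l:beams}
Let $(Z_i,J_i)$ be finitely many beams. Suppose that for $i\ne j$ either $J_i\cap J_j=\emptyset$, or $J_i=J_j$ and $Z_i\cap Z_j=\emptyset$. Let $A_i$ be invertible affine maps of $\R^{d-1}$ such that the sets $A_iZ_i$ are disjoint. Then, below any given depth, there is a finite family of disjoint soft plates with the following property. Every particle of the $i$-th beam, with position $\xi\in Z_i$, has only regular collisions and leaves the family in its original direction at position $A_i\xi$.
\end{lemma}

\begin{proof}
We will apply a sequence of moves. Each move uses two plates in its own horizontal slab, deeper than all earlier slabs. The plates are graphs over small smooth neighborhoods of two disjoint compact sets $Z$ and $\widetilde Z$. The set $Z$ is a union of current cross-sections and is disjoint from the remaining ones. The set $\widetilde Z$ is disjoint from all current cross-sections. Thus beams outside $Z$ are not affected.

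(a) Let $\widetilde Z=Z+w$. The first plate lies in a hyperplane $x_d=c+\xi\cdot w/|w|$, and the second is its translate by $w$. If both are mirrors, the particles over $Z$ are translated by $w$.

(b) In (a), give the first plate height $\theta/2$. The angle of incidence is $45^\circ$, so $v_\perp^2/2=e/2$. Particles with $e<\theta$ are translated, and those with $e>\theta$ go straight on.

(c) Let $w$ be a horizontal unit vector, $\lambda>0$, $t=\xi\cdot w-t_0$ and $u=x_d-c$. The first mirror lies over $Z$ in the parabolic cylinder $(t^2+u^2)^{1/2}=1-u$. The second is its image under $(t,u)\mapsto-\lambda(t,u)$, with the other coordinates fixed. For large $t_0$ the first mirror is in $\{t<0\}$, and the second is in $\{t>0\}$, far from all beams. A particle hitting the first mirror at $(t,u)$ passes through the focal set $\{t=u=0\}$ and hits the second at $-\lambda(t,u)$. The tangent planes at these points are parallel, so the original direction is restored. There are no other collisions, since a vertical line or a half-line from the focus meets the parabola at most once. The position changes by
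\[
\xi\mapsto\xi-(1+\lambda)(\xi\cdot w-t_0)\,w .
\]

First use (b) to separate the energy intervals, starting with the lowest and taking each $\theta$ in a gap between intervals. After that all cross-sections are disjoint. The linear parts of the maps in (c) include all reflections ($\lambda=1$). Their products therefore include all orthogonal maps and all stretches along a line, and hence all invertible matrices. Use (c) to apply the linear part of $A_i$ to the $i$-th beam. Finally, use (a) to move all beams far away, and then to their prescribed places.
\end{proof}

We also write $\nu$ for the product of the counting measure on ports and $\nu$.

\begin{lemma}\label{l:focus}
Let $F$ be a network and $\delta>0$. There exist distinct points $a_0=0$ and $a_1,\dots,a_K\in\{x_d=1\}$, a finite family of disjoint soft plates in $\{x_d>0\}$ avoiding these points, and a compact set $G\subset\dom F$ with $\nu(\dom F\setminus G)<\delta$, such that the following holds.

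Let $(k,q,e)\in G$ and $F(k,q,e)=(l,b-q,e)$. The particle leaving $a_k$ with velocity $(q,e)$ reaches $a_l$ after finitely many regular collisions. In between, it visits neither $\{x_d=0\}$ nor any $a_j$. It arrives with velocity $-v'$, where $v'=(q',e)\in H$ and
\begin{equation}\label{sine}
|q'-(b-q)|+\left\|\prt q'/\prt q+\Id\right\|<\delta .
\end{equation}
\end{lemma}

\begin{proof}
\emph{Step 1. Turning velocities into positions.}
A particle leaving $0$ with velocity $v=(q,e)$, $q\ne0$, hits the paraboloid $|x|=1+x_d$ at the point $v/(|v|-v_d)$. It then moves vertically downward, at the horizontal position
\[
\Xi_e(q)=\frac{q}{\sqrt{2e}-\sqrt{2e-|q|^2}} .
\]
This is a stereographic projection of $v/|v|$. So $(q,e)\mapsto(\Xi_e(q),e)$ is a diffeomorphism of $H\cap\{q\ne0\}$ onto $\{|\xi|>1\}\times(0,\infty)$.

\emph{Step 2. Beams.}
Let $\alpha>0$ be small. Select one piece from each pair exchanged by $F$. In it, choose a compact subset which omits measure at most $\alpha$ and on which $q\ne0$ and $b-q\ne0$. Take a grid of closed cubes of side $h$ in $q$, and a grid of closed intervals of length $h^2$ in $e$. Shrink each cube and each interval about its center by the factor $1-\alpha$. Keep the resulting boxes $U\times J$ that meet the chosen compact sets, and their partners $(b-U)\times J$ under $F$. For small $h$, all these boxes lie in fixed compact subsets of the pieces, away from $q=0$. Constants below may depend on $\alpha$ but not on $h$.

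Associate with each box $U\times J$, partners included, the set $Z=\{\Xi_e(q):q\in U,e\in J\}$. For small $h$, two boxes with the same port and the same $J$ have cubes at distance at least $\alpha h$. The diffeomorphism of Step 1 is bi-Lipschitz on compact sets, so the corresponding sets $Z$ are at distance at least $c\alpha h-h^2>0$.

Take a compact part of the paraboloid, contained in $\{x_d>0\}$, whose interior intercepts all velocities in the boxes. Place a copy of this mirror with focus at each $a_k$, with the $a_k$ far apart. The particles leaving $a_k$ with velocities in a box then belong to a beam $(Z,J)$, translated by the horizontal part of $a_k$. These beams satisfy the hypothesis of Lemma \ref{l:beams}. We measure positions in each beam relative to its own $a_k$.

\emph{Step 3. Connections.}
Consider a box $U\times J$ in a selected piece, with center $(q_0,e_0)$ and cross-section $Z$. Let $Z'$ be the cross-section of its partner. Let $M$ be the first order Taylor polynomial of $\xi\mapsto\Xi_{e_0}(b-\Xi_{e_0}^{-1}(\xi))$ at $\Xi_{e_0}(q_0)$. It is an invertible affine map. For $(q,e)\in U\times J$ put $q'=\Xi_e^{-1}(M\Xi_e(q))$. Since $|q-q_0|=O(h)$ and $|e-e_0|\le h^2$,
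\begin{equation}\label{taylor}
q'=b-q+O(h^2),\qquad \prt q'/\prt q=-\Id+O(h).
\end{equation}
Let $U^\circ$ be $U$ shrunk once more by the factor $1-\alpha$. For small $h$ and $q\in U^\circ$ we have $q'\in b-U$.

Let $\mathsf r$ be the reflection of $\R^{d-1}$ in $\{\xi_1=0\}$. Choose a translation $A'$ with $A'(Z'\cup MZ)\subset\{\xi_1>0\}$, so that these sets are disjoint for different pairs of boxes. Let $A=\mathsf rA'M$. Use Lemma \ref{l:beams} to apply $A$ to the beam of the box and $A'$ to the beam of its partner, for all pairs at once. Below all these plates, put two flat mirrors in the surface $x_d=c-|\xi_1|$, one on each side of $\{\xi_1=0\}$. They send a particle descending at position $\xi$ vertically upward at position $\mathsf r\xi$.

A particle that starts with $(q,e)\in U^\circ\times J$ therefore ascends at position $\mathsf rA\Xi_e(q)=A'\Xi_e(q')$. This is where the particle of the partner box with velocity $(q',e)$ descends. Motion among soft plates is reversible, so the first particle retraces the path of the second. It reaches $a_l$ with the required velocity.

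Let $G$ be the union of the sets $U^\circ\times J$ and their images under the injective maps $(q,e)\mapsto(q',e)$. On the images, the motion realizes the inverse maps, which also satisfy \eqref{taylor}. The Jacobians have modulus $1+O(h)$. Hence $\nu(\dom F\setminus G)<\delta$ and \eqref{sine} hold if we take first $\alpha$, and then $h$, small enough.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:optics}]
Let $O$ be the closed unit ball in $\R^{d-1}$. Take the plates from Lemma \ref{l:focus} with $\delta=1/m$. Add horizontal thermal plates $a_l+\eta O$, $1\le l\le K$, and let $\eta O$ be the aperture.

Consider a particle leaving $a_k+\eta y$, $y\in O$, with velocity $(q,e)$, where $(k,q,e)\in G$. The set $G$ is compact and the collisions in Lemma \ref{l:focus} are regular. So, for small $\eta$, this particle meets the same plates as the one leaving $a_k$. It then reaches the horizontal plane through $a_l$ at a point $a_l+\eta y'$, with a velocity $-v'$, $v'=(q',e)$.

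For fixed $e$, the map $(\eta y,q)\mapsto(\eta y',-q')$ is smooth and symplectic, as is every billiard map between transversal hyperplanes in the coordinates given by position and tangential velocity. When $y=0$ we have $y'=0$ for all $q$. The derivative is thus block triangular at $y=0$, and symplecticity gives
\[
(\prt y'/\prt y)^{\mathsf T}\,(-\prt q'/\prt q)=\Id\qquad\text{at }y=0.
\]
By \eqref{sine}, we can choose $\eta=\eta_m$ so that $|y'-y|+|q'-(b-q)|\le C/m$ for all $y\in O$ and $(k,q,e)\in G$.

Let $\kappa$ be the product of $\nu$ and the uniform distribution on $O$, a finite measure on the space of points $(k,y,q,e)$. Define $F_m(k,y,q,e)=(l,y',q',e)$ if $(k,q,e)\in G$ and $y'\in O$, and kill the particle otherwise. The map $F_m$ is injective by reversibility. It preserves $e$ and $dy\,dq$, so the image of $\kappa$ under $F_m$ is at most $\kappa$. We have shown that $F_m$ converges in measure to the partially defined map
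\[
\widehat F(k,y,q,e)=(l,y,b-q,e).
\]
The thermal plates act by \eqref{port} and do not change $y$. This action preserves the restriction of $\kappa$ to the ports $l\ge1$.

By Lemma \ref{l:stab}, for each $j$, the distribution of $(v,v')$ on the event of reaching port $0$ within $j$ applications of $F_m$ converges to the analogous distribution for the network. The former is dominated by the law of the $m$-th cell. The latter increases to the law of the network as $j\to\infty$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:coding}]
Describe the $j$-th flight by its oriented chord $c_j$ and its speed $s_j$. Let $\omega=(c_j,s_j)_{j\in\Z}$ be the stationary sequence from Section \ref{s:flights}. By the form of $\mu$, the speed $s_0$ is independent of $c_0$ and has a positive density on $(0,\infty)$. The law of $\omega$ is invariant under the shift $\vartheta$ and under the reversal $\mathcal R\omega=(\bar c_{-j},s_{-j})_j$, where $\bar c$ is $c$ with the opposite orientation.

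Fix $m$ and let $i=\lfloor m\log s_0\rfloor$. Let $\beta$ be a Borel injection of the sequence space into $\R$. The conditional law of $\beta(\omega)$ given $(c_0,i)$ has no atoms, because that of $s_0$ has none. Let $U$ be the conditional distribution function evaluated at $\beta(\omega)$. Then $U$ is uniform on $(0,1)$ and independent of $(c_0,i)$, and $(c_0,i,U)$ determines $\omega$, a.s. Let $\varphi_0(\omega)$ be the $U$-quantile of the conditional law of $s_0$ given $i$.

Set $\varphi=\varphi_0$ if the initial point of $c_0$ precedes its terminal point lexicographically, and $\varphi=\varphi_0\circ\mathcal R$ otherwise. Then $(c_0,\varphi)$ has the law of $(c_0,s_0)$ and determines $\omega$, a.s. Moreover,
\[
\varphi\circ\mathcal R=\varphi,\qquad|\log\varphi-\log s_0|\le1/m .
\]
The sequence $(c_j,\varphi(\vartheta^j\omega))_j$ is stationary and has the required marginal, so it defines a Maxwellian billiard $X^m$. This billiard is reversible because $\vartheta^j\mathcal R=\mathcal R\vartheta^{-j}$. It is deterministic because each term determines the whole sequence. The chords are the original ones, and each flight time is changed by a factor between $e^{-1/m}$ and $e^{1/m}$. The inversion formula of Section \ref{s:flights} and dominated convergence show that $X^m$ converges in distribution to the original billiard.
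\end{proof}

\begin{proof}[Proof of Proposition \ref{p:lining}]
Let $T$ be the involution that defines $X$.

\emph{Step 1. Flattening the boundary.}
Start with the surface in $D$ at distance $1/m$ from $\prt D$. By Vitali's theorem, all but $1/m$ of its area can be covered by finitely many disjoint patches. Each patch is the graph of a function $f$ over a disc of radius $r\le r_m$ in the tangent plane at its center. Replace $f$ with $(1-\chi_m(\cdot/r))f$, where $\chi_m$ is smooth, compactly supported in the open unit disc, and equal to $1$ on the disc of radius $1-1/m$. For fixed $m$, this change is $O(r_m)$ in $C^1$.

Taking $r_m$ small enough, we obtain smooth domains $D_m$ with $\overline D_m\subset D$, and diffeomorphisms $\Psi_m:\prt D\to\prt D_m$ converging to the identity in $C^1$. The set $D\setminus D_m$ is within distance $2/m$ of $\prt D$. All but $o(1)$ of the area of $\prt D_m$ is covered by finitely many disjoint flat discs, whose diameters tend to $0$.

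Define $\Gamma_m,\mu_m,\tau_m,\Phi_m$ for $D_m$, keeping the factor $|D|^{-1}$ in $\mu_m$. Identify $(x,v)\in\Gamma$ with $(\Psi_mx,R_m(x)v)\in\Gamma_m$, where $R_m(x)$ is the smallest rotation taking one normal to the other. Then $d\mu_m/d\mu\to1$ uniformly. Also $\Phi_m\to\Phi$ and $\tau_m\to\tau$ a.e., because almost every chord is transversal at both ends.

\emph{Step 2. Lining the discs with cells.}
Fix a flat disc $\Delta\subset\prt D_m$, and measure depth along its outward normal. Let $(x,v)$ have the law $\mu$ conditioned on $\Psi_mx\in\Delta$, and let $(x,v')=T(x,v)$. The law of $(-R_m(x)v,-R_m(x)v')$ is symmetric and has marginals $\nu$. By Theorem \ref{t:cell}, there is a cell whose law is within $1/m$ of it.

Let $\mathcal C$ be the convex hull of the plates and the aperture of this cell. It is compact, contains all successful trajectories, and meets the plane of the aperture only in the aperture. We claim that there are finitely many disjoint dilated and translated copies of $\mathcal C$ in $D$, each meeting $\overline D_m$ only in its aperture, whose apertures lie in $\Delta$ and cover all but a fraction $1/m$ of it.

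Indeed, suppose that some copies have been placed. A compact subset of the uncovered part of the interior of $\Delta$ is at positive distance from them. So a fine enough grid of new, smaller copies covers a fixed fraction of the uncovered area, and this fraction depends only on $\mathcal C$. Repeating this finitely many times proves the claim.

Do this for every disc, and let $Y_m$ be the resulting plate billiard.

\emph{Step 3. Convergence.}
For $z=(x,v)\in\Gamma_m$, let $P_m(z,\cdot)$ be the law of the state at the next entrance to $D_m$ of a particle which leaves $D_m$ at $x$ with velocity $-v$. The process $Y_m$ has marginal $\pi$, so the reversed exit states and the entrance states both have intensity $\mu_m$. Hence $\mu_mP_m=\mu_m$. By Step 2, successful passages through cells account for all but $o(1)$ of the mass, and
\begin{equation}\label{graph}
\mu_m(dz)P_m(z,dz')\to\mu(dz)\delta_{Tz}(dz')\quad\text{weakly}.
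\end{equation}

Let $g$ and $\tilde g$ be bounded and continuous. Applying \eqref{graph} to $|g(z')-\tilde g(z)|$ gives
\[
\limsup_{m\to\infty}\|P_mg-g\circ T\|_{L^1(\mu)}\le2\|\tilde g-g\circ T\|_{L^1(\mu)} .
\]
The right hand side can be made arbitrarily small by the choice of $\tilde g$. Thus Lemma \ref{l:stab} applies to $P_m$. It also applies to $\Phi_m$.

On the event $Y_m(0)\in D_m$, the initial state and the age of the current flight in $D_m$ have law $\bone_{\{0<t<\tau_m(z)\}}\mu_m(dz)dt$. This converges in total variation to the corresponding law for $X$. Therefore this age, and the initial states and durations of any fixed number of consecutive flights, converge jointly in distribution to those of $X$. By stationarity, the expected time spent by $Y_m$ outside $D_m$ during $[0,t]$ is $t|D\setminus D_m|/|D|$, which tends to $0$. Since $X$ is continuous and has finitely many flights in $[0,t]$, the finite-dimensional distributions converge.
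\end{proof}

We now return to diffusions. Fix a smooth even function $\psi$ with $\psi(0)=1$, $\psi'<0$ on $(0,1)$, and $\psi=0$ on $[1,\infty)$.

\begin{lemma}\label{l:thermal}
Let $\rho=\eps^2$ and $W(x)=\eps^{-1}\psi(x^+/\rho)$. Let $(X,L)$ solve \eqref{sde} on $\R$ with potential $W$, starting from $(\rho,-a_\eps)$, where $a_\eps\to a>0$. As $\eps\to0$, $L(\infty)$ converges in distribution to the Rayleigh law. For every $t>0$, with probability tending to one, $X>0$ on $[0,\infty)$ and $X>\rho$ on $[t,\infty)$.
\end{lemma}

\begin{proof}
The process $L$ is non-decreasing, it increases only when $X\in(0,\rho)$, and
\begin{equation}\label{int}
X(t)=\rho+\int_0^tL(s)\,ds+\eps(L(t)+a_\eps)+\sqrt{2\eps}\,B(t).
\end{equation}
Let $\zeta$ be the hitting time of $0$ by $X$. For $r\ge0$, let $T_r$ be the hitting time of $r$ by $L$.

\emph{Step 1. The wall is not crossed.} For $x\ge0$ put
\[
g(x)=\frac{e^{W(x)}}{\eps}\int_x^\infty|W'(y)|\,e^{-W(y)-a_\eps(y-x)/\eps}\,dy,\qquad
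\phi(x)=\int_x^\infty g(y)\,dy .
\]
Then $\eps g'=(\eps W'+a_\eps)g-|W'|$. By It\^o's formula, before $\zeta$ the process $\phi(X)+r-L$ has drift $-(L+a_\eps)g(X)\le0$. It starts at $r+a_\eps$ and is non-negative up to $\zeta\wedge T_r$. Since $g\ge\eps^{-1}e^{-a_\eps\eps}(e^W-1)$,
\[
\phi(0)\ge(\eps/2)\,e^{-a_\eps\eps}\left(e^{\psi(1/2)/\eps}-1\right)\to\infty .
\]
It follows that
\begin{equation}\label{nocross}
\P(\zeta<\infty,\ \zeta\le T_r)\le(r+a_\eps)/\phi(0)\to0 .
\end{equation}

\emph{Step 2. Duration.} Let $\widetilde B(s)=\eps^{-1/2}B(\eps s)$. By \eqref{int}, for $\eps s\le T_r$,
\[
X(\eps s)/\eps\le\eps+r+a_\eps+rs+\sqrt2\,\widetilde B(s).
\]
The right hand side hits $0$ with probability $\exp(-r(\eps+r+a_\eps))$. Taking $r=0$ shows that $\zeta\wedge T_0<\infty$, a.s. The same bound shows that $\zeta<\infty$ a.s.\ on $\{L(\infty)\le0\}$. Since $t/\eps\to\infty$, we also obtain, using \eqref{nocross},
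\begin{equation}\label{quick}
\liminf_{\eps\to0}\P(T_r\le t)\ge e^{-r(r+a)},\qquad r,t>0 .
\end{equation}

\emph{Step 3. Exit speed.} Let $r>0$. On $\{T_0<\zeta\}$ define, for $t\ge T_0$,
\[
M(t)=\exp\left(\frac{L(t)^2}2-\frac{L(t)X(t)}\eps+\frac1\eps\int_{T_0}^tX\,dL\right).
\]
By \eqref{int}, $d\log M=-\sqrt{2/\eps}\,L\,dB-\eps^{-1}L^2dt$. So $M$ is a local martingale with $M(T_0)=1$. Up to $\zeta\wedge T_r$ it is bounded by $\exp(r^2/2+r\eps)$.

If $T_r<\zeta$ then $X(T_r)\in[0,\rho]$, and so $|\log M(T_r)-r^2/2|\le r\eps$. If $T_r=\zeta=\infty$ then $L(\infty)>0$ by Step 2, so $X(t)\to\infty$ and $M(t)\to0$. The remaining event is negligible by \eqref{nocross}, which also gives $\P(T_0<\zeta)\to1$. Optional stopping yields $\P(T_r<\zeta)\to e^{-r^2/2}$. By \eqref{nocross}, $\P(T_r<\infty)$ has the same limit. This proves the first claim.

Next, $\P(\zeta<\infty)\le\P(T_r<\infty)+o(1)$ for every $r$, so $\P(\zeta<\infty)\to0$. On $\{\zeta=\infty,\ T_r\le t/2\}$, \eqref{int} gives
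\[
X(s)\ge r(s-t/2)+\sqrt{2\eps}\,(B(s)-B(t/2)),\qquad s\ge t .
\]
With probability tending to one, the right hand side exceeds $\rho$ for all $s\ge t$. To finish, apply \eqref{quick} and let $r\to0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:diff}]
Near the interior of a plate, let $p(x)$ be the normal projection on the plate and $s(x)=|x-p(x)|$. Let $\chi_\eps$ be smooth functions on the plate, with values in $[0,1]$ and support in its interior, which equal $1$ on any given compact subset of the interior for small $\eps$. Define $V_\eps$ to be
\begin{align*}
&\theta\,\chi_\eps(p)\,\psi(s/\sqrt\eps)&&\text{near a soft plate of height }\theta,\\
&\eps^{-1}\chi_\eps(p)\,\psi(s/\eps^2)&&\text{near a thermal plate},\\
&(\sqrt\eps/s)\,\psi(s/\sqrt\eps)&&\text{near }\prt D,\text{ where }s=\operatorname{dist}(x,\prt D),
\end{align*}
and $0$ elsewhere. For small $\eps$ these layers are disjoint and $V_\eps$ is admissible. Moreover, $\pi_{V_\eps}\to\pi$ in total variation.

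Consider a state $(x,v)$, with $x\in D$ off the plates, whose first collision is regular. Let this collision occur at time $t_1$ and point $p_1$. Start \eqref{sde} from any states converging to $(x,v)$. Stop both the diffusion and the plate billiard at their first exit, after time $t_1$, from a small ball around $p_1$. We claim that the stopped paths, the exit times and the exit states converge jointly in distribution.

The velocity is constant until the diffusion enters a layer. By transversality, the time and place of this entrance converge in probability to $t_1$ and $p_1$. Count time from this entrance. Let $\n$ be the unit normal at $p_1$ on the incoming side.

Suppose that $p_1$ is on a soft plate or on $\prt D$. Put
\[
\widetilde X(t)=\frac{X(\sqrt\eps t)-X(0)}{\sqrt\eps},\qquad\widetilde L(t)=L(\sqrt\eps t),\qquad U_\eps(y)=V_\eps(X(0)+\sqrt\eps y).
\]
Then $(\widetilde X,\widetilde L)$ solves \eqref{sde} with potential $U_\eps$ and with $\sqrt\eps$ in place of $\eps$. Locally in $C^2$, $U_\eps$ converges to $\theta\psi(1+y\cdot\n)$ for a plate, and to $\psi(1+y\cdot\n)/(1+y\cdot\n)$ on $\{y\cdot\n>-1\}$ for $\prt D$. By Gronwall's inequality, $(\widetilde X,\widetilde L)$ converges in probability, on bounded time intervals, to the solution of Newton's equations in the limiting potential. Since the collision is regular, this solution leaves the layer in finite time with the velocity given by the collision rule.

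Thus, after a time $O(\sqrt\eps)$, with probability tending to one, $s(X)\ge2\sqrt\eps$ and the velocity is close to the required one. From then on, while $X$ is in the small ball and outside the layer, $s(X)$ has drift at least some $c>0$ and quadratic variation $2\eps\,dt$. The probability that it returns to $\sqrt\eps$ is at most $\exp(-c/\sqrt\eps)$. This proves the claim in this case.

Suppose that $p_1$ is on a thermal plate. In the small ball the plate is flat and $\chi_\eps=1$. So the tangential velocity is constant, and the normal component is the process of Lemma \ref{l:thermal} up to time $\zeta$. The claim follows from that lemma and \eqref{int}.

The claim allows arbitrary convergent sequences of initial states. Hence it can be iterated, using the strong Markov property and Skorokhod's representation. For $\pi$-a.e.\ initial state, $Y$ has a.s.\ finitely many collisions in bounded time, all of them regular. So the finite-dimensional distributions converge for $\pi$-a.e.\ initial state. It remains to integrate over the initial state.
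\end{proof}

\begin{proof}[Proof of Proposition \ref{p:pos}]
We use Theorem \ref{main} (i), whose proof below does not rely on this proposition. By that result and dominated convergence, it suffices to prove the inequality for a stationary solution of \eqref{sde}, with $L$ in place of $X'$.

The process $L$ has $C^1$ paths and a bounded marginal density. By Bulinskaya's theorem \cite[Sect.~4.5]{CrL}, such a process has, a.s., no time at which $L=L'=0$. So its zeros are isolated and it changes sign at each of them. Let $\E^0$ denote integration with respect to the Palm measure of the stationary point process of zeros. Put
\[
A_j^\pm=\int_0^\infty e^{-\lambda t}f(\pm L(\pm t))\,\bone\{L\text{ has exactly $j$ zeros strictly between $0$ and }\pm t\}\,dt .
\]
If $f(-L(0))f(L(t))\ne0$, then $L$ has an odd number of zeros in $(0,t)$. Splitting the path at the middle zero gives
\[
\int_0^\infty e^{-\lambda t}\,\E[f(-L(0))f(L(t))]\,dt=\sum_{j\ge0}\E^0[A_j^-A_j^+].
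\]

Let $g_j(x)$ be the expectation of $A_j^+$ for the solution started at $(x,0)$. We apply the strong Markov property at the zeros, then \eqref{rev}, and then the strong Markov property again:
\[
\E^0[A_j^-A_j^+]=\E^0[A_j^-g_j(X(0))]=\E^0[A_j^+g_j(X(0))]=\E^0[g_j(X(0))^2]\ge0 .
\]
The same identities for $|f|$ show that all the sums and integrals converge absolutely.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
(i) For $s<t$ let $M=X_n(t)-X_n(s)-\int_s^tL_n(u)\,du$. By \eqref{sde}, $M-\eps_n(L_n(t)-L_n(s))$ is centered normal with covariance $2\eps_n(t-s)\Id$. By \eqref{rev}, so is $-M-\eps_n(L_n(t)-L_n(s))$. Subtracting these, and using the fact that $L_n(u)$ has law $\gamma$, we get
\[
\E|X_n(t)-X_n(s)|^4\le C\left((t-s)^4+\eps_n^2(t-s)^2\right).
\]
Tightness follows from Kolmogorov's criterion.

Let $X$ be a subsequential limit. It is stationary and invariant under time reversal. Since $\pi_{V_n}\to\pi$, the position $X(t)$ is uniform in $D$ for each $t$. In particular, $\{t:X(t)\in\prt D\}$ has Lebesgue measure zero, a.s. By Skorokhod's representation we may assume that $X_n\to X$ and $\sqrt{\eps_n}B_n\to0$ locally uniformly, a.s., where $B_n$ is the Brownian motion driving $X_n$.

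Suppose that $X$ stays in $D$ on $[s,t]$. Then $\nabla V_n(X_n)\to0$ uniformly on this interval. By \eqref{sde}, uniformly in $u\in[s,t]$,
\[
L_n(u)-L_n(s)\to0,\qquad X_n(u)-X_n(s)-(u-s)L_n(s)\to0 .
\]
So $X$ has constant velocity on each component of $\{t:X(t)\in D\}$, and $L_n\to X'$ there. This proves the joint convergence, and shows that $(X(0),X'(0))$ has law $\pi$.

Let $\ell(t)$ be the length of the component containing $t$. By \eqref{santalo}, $\E[1/\ell(t)]=\mu(\Gamma)<\infty$. The number of components contained in a bounded interval is at most the integral of $1/\ell$ over that interval, so it is finite, a.s. A closed null set with finitely many gaps in every bounded interval is locally finite. Thus $X$ is a reversible Maxwellian billiard.

(ii) Let $X$ be a reversible Maxwellian billiard. Metrize convergence in distribution of processes restricted to rational times. By Propositions \ref{p:coding} and \ref{p:lining}, there are plate billiards $Y_m\to X$ whose plates are within distance $2/m$ of $\prt D$.

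By Proposition \ref{p:diff}, there are $n_1<n_2<\dots$ such that, for $n\ge n_m$, the diffusion associated with $Y_m$ and $\eps_n$ is within distance $1/m$ of $Y_m$. Use this diffusion for $n_m\le n<n_{m+1}$, and any admissible potential for $n<n_1$. The potentials vanish on each compact subset of $D$ for large $n$, so this is an approximating sequence. It converges to $X$ at rational times. By the tightness in (i), it converges to $X$ in $C(\R,\overline D)$.

(iii) Let $X$ be the billiard in $(0,1)$ with the law of Example \ref{ex} (ii) at both endpoints. The law is reciprocal, so $X$ is reversible. Choose a continuous $f\not\equiv0$, compactly supported in $(0,\infty)$, with $f\circ S=-f$ on $(0,\infty)$.

If $f(-X'(0))\ne0$, then all speeds along the trajectory lie in the support of $f$. Hence there is $t_0>0$ such that, on this event, at most one reflection occurs in $[0,t_0]$. Given $X'(0)=-s$ with $f(s)\ne0$, and $t\le t_0$, a reflection occurs before time $t$ with probability $st$. Therefore
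\[
\E[f(-X'(0))f(X'(t))]=t\int_0^\infty sf(s)f(S(s))\,\gamma(ds)=-ct,\qquad 0\le t\le t_0,
\]
with $c>0$. The integral in Proposition \ref{p:pos} equals $-c\lambda^{-2}+O(e^{-\lambda t_0})$, which is negative for large $\lambda$. So $X$ is not the limit of an approximating sequence.
\end{proof}

\end{document}
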